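\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist{itemsep=.25em}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\forces}{\Vdash}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\pow}{\mathsf{pow}}
\newcommand{\same}{\mathsf{same}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\Coef}{\mathsf{Coef}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\phi}{\varphi}

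\begin{document}

\title{First-Order Definability in Generic Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine which properties of generic rings can be expressed in
  the intuitionistic first-order language of rings. In the Zariski,
  \'etale and fppf toposes over $\Z$, a subsheaf of affine space is
  definable if and only if it is arithmetical. For the generic
  commutative ring, the definable subfunctors are the finite unions of
  arithmetical subfunctors closed under finite products. In all four
  cases the first-order theory of the generic model is computably
  isomorphic to true arithmetic. Hence Wraith's problem of
  characterizing the non-geometric properties of a generic model has no
  solution by a recursive list of first-order axioms. As an
  application, we show that the theory of the generic ring is not
  maximal among the theories that are geometrically conservative over
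  the ring axioms.
\end{abstract}

\section{Introduction}

A \emph{geometric implication} is a sentence
$\forall\vec x.\,\phi\to\psi$ in which $\phi$ and $\psi$ are formed
from atoms by finite conjunctions, arbitrary disjunctions and
existential quantifiers. It is \emph{coherent} if its disjunctions are
finite. A theory $T$ with axioms of this kind has a \emph{generic
model}, which lives in the classifying topos of $T$ and satisfies
exactly those geometric implications that $T$ proves. Outside this
class of sentences the generic model has unexpected properties.
Kock~\cite{Kock} noticed that in the generic local ring every element
different from $0$ is invertible. Such properties may be used freely in
intuitionistic proofs of geometric implications, and for rings they
have grown into synthetic algebraic geometry \cite{BlThesis,CCH}.

Wraith~\cite[p.~336]{Wraith80} posed the problem of characterizing all
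non-geometric properties of a generic model. He called a sentence
\emph{$T$-redundant} if adding it to $T$ yields no new geometric
implications, and asked whether every such sentence is true in the
generic model. Bezem, Buchholtz and Coquand~\cite{BBC} gave a
counterexample. On the problem itself, the strongest result we know of
is Blechschmidt's general Nullstellensatz~\cite{BlNull}, an internal
principle from which the other properties of the generic model can be
derived in an infinitary logic. Sterling and Ye~\cite{SY} prove a
related principle for all coherent theories, which describes the
functions between sets defined by coherent formulas. These results
leave two questions open. What can a finite first-order formula say
about a generic model? And can the true sentences be effectively
axiomatized?

We answer both questions for the examples that started the subject.
Let $U$ be the ring in one of four toposes over $\Z$: the classifying
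topos of commutative rings, or the Zariski, \'etale or fppf topos.
Call a subsheaf $S\subseteq U^d$ \emph{arithmetical} if the relation
$\vec c\in S(A)$, between finite presentations of rings $A$ and tuples
$\vec c$, is definable in $(\N,+,\cdot)$. We prove the following.
\begin{enumerate}[label=(\Alph*)]
\item In the Zariski, \'etale and fppf toposes, the first-order
  definable subsheaves of $U^d$ are exactly the arithmetical ones
  (Theorem~\ref{thm:local}).
\item For the generic commutative ring, they are exactly the finite
  unions of arithmetical subfunctors that are closed under finite
  products of rings (Theorem~\ref{thm:generic}).
\item In all four cases the set $\Th(U)$ of true first-order sentences
  is computably isomorphic to true arithmetic. True arithmetic reduces
  to it over any nonzero base ring (Theorem~\ref{thm:complexity}).
\item There is a sentence that is false in the generic commutative ring
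  and remains redundant when it is added together with the whole of
  $\Th(U)$ (Theorem~\ref{thm:maximal}).
\end{enumerate}
For instance, a single formula in the language of rings says, in the
Zariski topos, that $x$ is a sum of finitely many squares. Another one
says that $x$ is an integer. The counterexample in \cite{BBC} is a
redundant sentence that contradicts the theory of the generic model.
It leaves room for the hope that this theory is at least a maximal set
of jointly redundant sentences, and (D) removes that hope.

There are several neighbouring results. Gabbay~\cite{Gabbay} proved
some intuitionistic theories of fields undecidable, and
Erd\'elyi-Szab\'o~\cite{ES} encoded arithmetic in the reals of models
of intuitionistic analysis. Classical definability in a single finitely
generated ring is studied in \cite{AKNS}. Closest to (C) is a theorem
of Wo{\l}oszyn~\cite{Woloszyn}: the modal theory of finitely presented
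groups and their homomorphisms is computably isomorphic to true
arithmetic. His language has classical negation, so it can say that an
element has infinite order. An intuitionistic formula is preserved by
every homomorphism, so it cannot say that the powers of an element are
distinct. This is the main obstacle in our setting.

We outline how it is overcome. A number $n$ is coded by a nilpotent
element $t$ together with a generator $p$ of the ideal $(t^n)$. The use
of powers as numbers goes back to R.~Robinson~\cite{Robinson}. The key
step is a formula that recognizes powers over an arbitrary ring, by
comparing $t$ with fresh variables. A homomorphism may destroy a code,
but only by sending $p$ to $0$. So we let the equation $p=0$ play the
role of falsity, in the manner of Friedman's
translation~\cite{Friedman}, and this suffices to represent all
arithmetical relations. Finally, a sequence $y_0,\dots,y_n$ of ring
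elements is stored in the binary form $\sum_i y_is^it^{n-i}$, from
which its entries can be read off by ideal membership. (For coding in
power series rings in several variables, compare \cite{Delon}.) One
formula can then assert the solvability of a system of equations that
is given only by its number.

Section~\ref{sec:prelim} fixes the sites and their forcing relations.
Numbers are coded in Section~\ref{sec:codes}, and the definability
theorems are proved in Section~\ref{sec:definability}.
Section~\ref{sec:incompleteness} contains (C) and (D), and
Section~\ref{sec:examples} has examples. All arguments use only the
forcing clauses and commutative algebra. Unlike \cite{BBC}, we work in
a classical metatheory.

\section{Preliminaries on flat sites}\label{sec:prelim}

Rings are commutative with $1$, and the zero ring is allowed. Fix a
nonzero base ring $\Lambda$. A \emph{condition} is a finitely presented
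$\Lambda$-algebra. An \emph{extension} of a condition $A$ is any
homomorphism $A\to B$ of conditions, injective or not. We use the same
name for an element of $A$ and for its image in $B$.

\begin{definition}
  A \emph{flat basis} assigns to each condition $A$ a collection of
  finite families $\{A\to B_i\}$ of extensions, called \emph{covers},
  such that:
  \begin{enumerate}[label=(\roman*)]
  \item every isomorphism forms a cover, and covers are stable under
    base change and under composition;
  \item for every cover, $A\to\prod_iB_i$ is faithfully flat.
  \end{enumerate}
\end{definition}

By (i) we get a site on the opposite of the category of conditions. By
(ii) and faithfully flat descent, $U(A)=A$ is a sheaf of rings on it.

\begin{example}\label{exa:bases}
  For the \emph{trivial} basis the only covers are the isomorphisms,
  and $U$ is the generic $\Lambda$-algebra. The \emph{Zariski} covers
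  are, up to isomorphism, the families $\{A\to A_{f_i}\}$ where the
  $f_i$ generate the unit ideal. Here $U$ is the generic local
  $\Lambda$-algebra \cite[VIII.6]{MM}. The \emph{fppf} covers are all
  finite families satisfying (ii), and the \emph{\'etale} covers are
  those in which each $B_i$ is \'etale over $A$. For the \'etale basis,
  $U$ is the generic strictly henselian local $\Lambda$-algebra
  \cite{Hakim,Wraith79}.
\end{example}

Unless stated otherwise, $\Lambda$ and the flat basis are arbitrary.
None of the formulas that we construct depends on them.

\begin{definition}
  A subsheaf $S\subseteq U^d$ is \emph{multiplicative} if, for every
  finite and possibly empty family of conditions $A_i$ with tuples
  $\vec c_i\in S(A_i)$, we have $(\vec c_i)_i\in S(\prod_iA_i)$.
\end{definition}

The projections of a finite product form a Zariski cover. So if the
basis contains the Zariski covers, every subsheaf is multiplicative.

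\subsection{Forcing}

\emph{Formulas} are finitary first-order formulas in the language
$0,1,+,-,\cdot,=$, without constants from $\Lambda$. Their meaning in
$U$ is given by the forcing relation $A\forces\phi$, where $\phi$ may
have parameters from $A$ \cite[Theorem~VI.7.1]{MM}:
\begin{itemize}
\item $A\forces a=b$ iff $a=b$ in $A$;
\item $A\forces\top$ always, and $A\forces\bot$ iff the empty family
  covers $A$;
\item $A\forces\phi\land\psi$ iff $A$ forces both $\phi$ and $\psi$;
\item $A\forces\phi\lor\psi$ iff each member of some cover of $A$
  forces $\phi$ or forces $\psi$;
\item $A\forces\phi\to\psi$ iff every extension of $A$ that forces
  $\phi$ forces $\psi$;
\item $A\forces\forall x.\,\phi(x)$ iff $B\forces\phi(b)$ for every
  extension $B$ of $A$ and all $b\in B$;
\item $A\forces\exists x.\,\phi(x)$ iff each member $B$ of some cover
  of $A$ forces $\phi(b)$ for some $b\in B$.
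\end{itemize}
Forcing passes to extensions, and from the members of a cover to the
condition covered. In other words,
$\den\phi(A)=\{\vec c\mid A\forces\phi(\vec c)\}$ is a subsheaf of
$U^d$. Subsheaves of this form are \emph{definable}. A sentence is
\emph{true} in $U$ if $\Lambda$ forces it. Since covers compose, one
cover suffices for a block of existential quantifiers.

We use the abbreviations
\begin{align*}
  b\in(a_1,\dots,a_k) &\;:=\; \exists y_1\dots y_k.\ b=a_1y_1+\dots+a_ky_k,\\
  a\sim b &\;:=\; a\in(b)\land b\in(a),\\
  \nil(t) &\;:=\; 1\in(t)\to1=0.
\end{align*}

\begin{lemma}\label{lem:basic}
  Let $A$ be a condition.
  \begin{enumerate}[label=(\roman*)]
  \item $A\forces\forall x.\,\phi(x)$ iff the polynomial ring $A[x]$
    forces $\phi(x)$.
  \item $A\forces b\in(a_1,\dots,a_k)$ iff $b$ lies in the ideal of $A$
    generated by the $a_i$.
  \item $A\forces\nil(t)$ iff $t$ is nilpotent in $A$.
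  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), an extension $B$ with a chosen element is the same as an
  extension of $A[x]$. For (ii), ideal membership is reflected by
  faithfully flat maps. By (ii), $A\forces\nil(t)$ iff every extension
  in which $t$ is invertible is zero, that is, iff $A_t=0$.
\end{proof}

\begin{definition}
  A formula $\phi$ is \emph{local} if $A\forces\phi(\vec c)$ whenever
  $A_{f_i}\forces\phi(\vec c)$ for finitely many $f_i$ generating the
  unit ideal of $A$.
\end{definition}

\begin{lemma}\label{lem:localformulas}
  Equations and the formulas $b\in(a_1,\dots,a_k)$ are local. If $\psi$
  and $\psi'$ are local, then so are $\psi\land\psi'$,
  $\forall x.\,\psi$, and $\phi\to\psi$ for arbitrary $\phi$.
\end{lemma}
\begin{proof}
  The first claim follows from Lemma~\ref{lem:basic}(ii), and
  conjunction is clear. For the other two cases, if $B$ extends $A$,
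  then $B_{f_i}$ extends both $B$ and $A_{f_i}$, and the $f_i$ generate
  the unit ideal of $B$. So $\psi$ is forced by each $B_{f_i}$, and
  therefore by $B$.
\end{proof}

\subsection{Arithmetical subsheaves}

In this subsection $\Lambda=\Z$. We code conditions by finite
presentations, elements by polynomials, and homomorphisms by the images
of the generators. Equality of elements and the property of being a
homomorphism are recursively enumerable. A subsheaf $S\subseteq U^d$ is
\emph{arithmetical} if the set of codes of pairs $(A,\vec c)$ with
$\vec c\in S(A)$ is arithmetical. A basis is \emph{arithmetical} if the
set of codes of its covers is.

The four bases of Example~\ref{exa:bases} are arithmetical. This is
clear for the trivial and Zariski bases. Flatness can be expressed by
the equational criterion. A flat family is faithfully flat iff every
finitely generated ideal of $A$ that becomes the unit ideal in all
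$B_i$ is the unit ideal. A flat extension is \'etale iff its module of
differentials, which is presented by a Jacobian matrix, is zero. Each of
these statements quantifies only over finite lists of polynomials.

\begin{lemma}\label{lem:upper}
  Let $\Lambda=\Z$ and let the basis be arithmetical.
  \begin{enumerate}[label=(\roman*)]
  \item Each $\den\phi$ is arithmetical, and an arithmetical definition
    of it can be computed from $\phi$.
  \item For each $k$, the forcing relation restricted to formulas in
    which $\to$ and $\forall$ are nested at most $k$ deep is
    arithmetical.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Each forcing clause quantifies only over codes, so (i) follows by
  induction on $\phi$. For (ii) use induction on $k$. A formula of
  depth at most $k$ is built by $\land,\lor,\exists$ from atoms and
  from formulas $\psi\to\chi$ and $\forall x.\,\psi$ with $\psi,\chi$
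  of smaller depth. Forcing of these components is arithmetical by the
  induction hypothesis. The whole formula is forced iff there is a
  finite tree of covers, witnesses and choices of disjuncts whose
  leaves force the appropriate components.
\end{proof}

\section{Codes for natural numbers}\label{sec:codes}

\subsection{Powers}

Consider the formula
\begin{multline*}
  \pow(s,q)\;:=\;\forall z\,\exists r.\
  \bigl(1\in(z)\to1\in(r)\bigr)\\
  \land\bigl(z\in(s)\to r\in(q)\bigr)\land\bigl(z=s\to r=q\bigr).
\end{multline*}
Every condition forces $\pow(s,s^n)$, with the witness $r=z^n$. The
next lemma is a partial converse. Its proof uses the following fact
\cite[17.16.2 and 18.5.11]{EGA}: if $R$ is a henselian local ring and
$C$ is a faithfully flat finitely presented $R$-algebra, then $C$ has an
$R$-algebra homomorphism to a nonzero $R$-algebra that is finite and
free as an $R$-module.

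\begin{lemma}\label{lem:pow}
  Suppose $A\forces\pow(s,q)$. Let $\fp$ be a prime of $A$ containing
  $s$ such that $s$ is not nilpotent in $A_\fp$. Then
  $qA_\fp=s^nA_\fp$ for some $n\in\N$.
\end{lemma}
\begin{proof}
  There are a cover $\{A[z]\to C_i\}$ and elements $r_i\in C_i$ for
  which the three implications are forced. Put $C=\prod_iC_i$ and
  $r=(r_i)_i$. Applying the implications in the extensions $C_i[1/z]$,
  $C_i[\lambda]/(z-\lambda s)$ and $C_i/(z-s)$, we find that
  \begin{enumerate}[label=(\alph*)]
  \item $r$ divides a power of $z$ in $C$;
  \item $q$ divides $r$ in $C[\lambda]/(z-\lambda s)$;
  \item $z-s$ divides $r-q$ in $C$.
  \end{enumerate}
  From now on we use only (a)--(c) and the fact that $C$ is faithfully
  flat and finitely presented over $A[z]$. All of this descends to a
  finitely generated subring $A_0\subseteq A$ containing $s$ and $q$
  \cite[8.8.2, 8.10.5 and 11.2.6]{EGA}, and it suffices to prove the
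  claim for $A_0$ and $\fp\cap A_0$. So we may assume that $A$ is
  Noetherian.

  Let $L$ be the completion of $A_\fp$. It is faithfully flat over
  $A_\fp$, so $s$ is not nilpotent in $L$, and it is enough to show
  that $qL=s^nL$ for some $n$. The ring $R=L[[z]]$ is complete local,
  hence henselian. By the fact quoted above, $C\otimes_{A[z]}R$ maps to
  an $R$-algebra $R'$ that is free of finite rank $k\ge1$. Choose a
  basis of $R'$. Let
  \[
    M=\sum_{j\ge0}M_jz^j
  \]
  be the matrix of multiplication by $r$, where the $M_j$ are
  $k\times k$ matrices over $L$, and let $f=\det M\in R$.

  By (a), $f$ divides a power of $z$. By (c), $M$ is congruent to $q$
  times the identity matrix modulo $z-s$, so evaluation at $s$ gives
  $f(s)=q^k$. Next, base change $R'$ along the continuous map
  $R\to L[[\lambda]]$ with $z\mapsto\lambda s$. By (b), $q$ divides $r$
  in the resulting algebra, and so it divides the matrix
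  $\sum_jM_js^j\lambda^j$ of $r$. Thus
  \begin{equation}\label{eq:entries}
    \text{all entries of $s^jM_j$ lie in $qL$, for every $j$.}
  \end{equation}

  Choose a prime of $L$ that does not contain $s$, and let $D$ be the
  quotient of $L$ by it. Then $D$ is a complete local domain in which
  $s\ne0$, and an element of $L$ is a unit iff its image in $D$ is. In
  the domain $D[[z]]$ the element $z$ is prime. So there $f=z^mu$ for
  some $m$ and some unit $u$. It follows that $q^k=s^mu(s)$ in $D$, and
  that the coefficient of $z^m$ in $f$ is a unit of $L$.

  That coefficient is a sum of terms $\pm\mu_1\cdots\mu_k$, where
  $\mu_i$ is an entry of some $M_{j_i}$ and $j_1+\dots+j_k=m$. As $L$
  is local, one of these terms is a unit, and then all its factors
  $\mu_i$ are units. By \eqref{eq:entries} we can write $s^{j_i}=qw_i$
  with $w_i\in L$. Multiplying these equations, we obtain in $D$
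  \[
    s^m=q^kw_1\cdots w_k=s^m\,u(s)\,w_1\cdots w_k .
  \]
  Cancelling $s^m$ shows that $w_1$ is a unit. Hence $qL=s^{j_1}L$.
\end{proof}

\begin{definition}
  A pair $(t,p)$ of elements of a ring is a \emph{code} of $n\in\N$ if
  $t$ is nilpotent and the ideals $(p)$ and $(t^n)$ are equal.
\end{definition}

Homomorphisms take codes of $n$ to codes of $n$.

\begin{lemma}\label{lem:unique}
  If $(t,p)$ is a code of two different numbers, then $p=0$.
\end{lemma}
\begin{proof}
  If $t^n=ct^m$ with $n<m$, then $t^n(1-ct^{m-n})=0$. The second factor
  is a unit, so $t^n=0$.
\end{proof}

To compare codes with different bases we pass through a fresh variable:
\begin{multline*}
  \same(t,p;t',p')\;:=\;\nil(t)\land\nil(t')\land{}\\
  \forall s\,\exists q.\ \pow(s,q)\land(s=t\to q\sim p)\land(s=t'\to q\sim p').
\end{multline*}
We write $\code(t,p)$ for $\same(t,p;t,p)$.

\begin{lemma}\label{lem:same}
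  Let $t,p,t',p'$ be elements of a condition $A$.
  \begin{enumerate}[label=(\roman*)]
  \item If $(t,p)$ and $(t',p')$ are codes of the same number, then
    $A\forces\same(t,p;t',p')$.
  \item If $A\forces\same(t,p;t',p')$, then there are finitely many
    $f_i$ generating the unit ideal such that, in each $A_{f_i}$, the
    two pairs are codes of a common number.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i) take $q=s^n$, where $n$ is the number coded.

  For (ii), $t$ and $t'$ are nilpotent by Lemma~\ref{lem:basic}. Let
  $\fp$ be a prime of $A$. Take a cover of $A[s]$ that witnesses the
  quantifier $\exists q$. Some member $C$ of it has a prime $\fP$ lying
  over the prime $(\fp,s)$ of $A[s]$. By flatness $s$ is a
  nonzerodivisor in $C_\fP$, so it is not nilpotent there.
  Lemma~\ref{lem:pow} gives $n$ with $qC_\fP=s^nC_\fP$.

  Since $t$ is nilpotent, $s-t\in\fP$. The ring $C/(s-t)$ is flat over
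  $A[s]/(s-t)=A$. Hence $C_\fP/(s-t)$ is flat and local over $A_\fp$,
  and so faithfully flat. In this ring $(p)=(q)=(t^n)$. Therefore
  $(p)=(t^n)$ in $A_\fp$. The same argument, with the same $n$, gives
  $(p')=(t'^n)$ in $A_\fp$. Both equalities hold in some $A_f$ with
  $f\notin\fp$, and we conclude by quasi-compactness of $\Spec A$.
\end{proof}

\subsection{Arithmetical relations}

\begin{definition}\label{def:represent}
  A formula $\rho(t_1,p_1;\dots;t_k,p_k)$ \emph{represents} a relation
  $R\subseteq\N^k$ if it is local and has the following property.
  Whenever $(t_i,p_i)$ is a code of $n_i$ in a condition $A$, for
  $i=1,\dots,k$,
  \[
    A\forces\rho\quad\text{iff}\quad
    \vec n\in R\ \text{ or }\ p_1\cdots p_k=0\text{ in }A.
  \]
  For $k=0$ the product is $1$.
\end{definition}

\begin{theorem}\label{thm:represent}
  Every arithmetical relation $R$ is represented by a formula $\rho_R$,
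  which can be computed from an arithmetical definition of $R$.
\end{theorem}
\begin{proof}
  Zero, one, equality and multiplication are definable in $\N$ from the
  operations $x+y$ and $(x+1)y$. So we may assume that the definition
  of $R$ is built by $\land$, $\lnot$ and $\forall$ from atoms
  $n_a+n_b=n_c$ and $(n_a+1)n_b=n_c$. We use induction on this
  definition and write $P=p_1\cdots p_k$. All formulas below are local
  by Lemma~\ref{lem:localformulas}. Fix codes $(t_i,p_i)$ of $n_i$ in
  $A$.

  \emph{Atoms.} For $n_a+n_b=n_c$ take
  \begin{multline*}
    \forall s\,q_1q_2q_3.\
    \same(t_a,p_a;s,q_1)\land\same(t_b,p_b;s,q_2)\land\same(t_c,p_c;s,q_3)\\
    \to Pq_1q_2\sim Pq_3,
  \end{multline*}
  and for $(n_a+1)n_b=n_c$ take
  \begin{multline*}
    \forall s\,q_1q_2q_3.\
    \same(t_a,p_a;s,q_1)\land\same(t_b,p_b;sq_1,q_2)\land\same(t_c,p_c;s,q_3)\\
    \to Pq_2\sim Pq_3.
  \end{multline*}
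  Both are forced if $P=0$. Suppose that the arithmetical equation
  holds, and consider an extension of $A$ with elements $s,q_1,q_2,q_3$
  for which the premise is forced. The conclusion is local. So by
  Lemma~\ref{lem:same}(ii) we may assume that in each of the three
  instances of $\same$ both pairs are codes of a common number. If
  these numbers are not $n_a,n_b,n_c$ respectively, then $P=0$ by
  Lemma~\ref{lem:unique}. If they are, then both sides of the conclusion
  generate the ideal $(Ps^{n_c})$.

  Conversely, suppose that the formula is forced, but the two sides of
  the arithmetical equation are different numbers $l<l'$, in some
  order. Pass to $A[s]/(s^{l'})$. Put $q_1=s^{n_a}$ and $q_3=s^{n_c}$,
  and put $q_2=s^{n_b}$ or $q_2=(sq_1)^{n_b}$ respectively. The premise
  is forced by Lemma~\ref{lem:same}(i). The conclusion gives $Ps^l=0$,
  so $P=0$ in $A$.

  \emph{Conjunction.} Take the conjunction of the representing
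  formulas.

  \emph{Negation.} If $\rho$ represents $R$, take $\rho\to P=0$. If
  $\vec n\in R$, then $A\forces\rho$, so the implication is forced iff
  $P=0$. If $\vec n\notin R$, then $P=0$ in every extension that forces
  $\rho$, so the implication is forced.

  \emph{Universal quantification.} If $\rho$ represents
  $R\subseteq\N^{k+1}$, take
  \[
    \forall t\,p.\ \code(t,p)\to\rho(t_1,p_1;\dots;t_k,p_k;t,p).
  \]
  Suppose that $P=0$ or that $(\vec n,m)\in R$ for all $m$. In an
  extension forcing $\code(t,p)$, the pair $(t,p)$ is Zariski locally a
  code of some number. So $\rho$ is forced Zariski locally, and hence
  it is forced. Conversely, suppose that the formula is forced and that
  $(\vec n,m)\notin R$. Instantiate it in $A[t]/(t^{m+1})$ with
  $p=t^m$. This gives $Pt^m=0$, so $P=0$ in $A$.
\end{proof}

\section{Definability}\label{sec:definability}

\subsection{Systems of equations}

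Fix $d\ge0$. A \emph{system} is a finite set of equations of the form
$y_iy_j+y_k=y_l$ in variables $y_0,y_1,\dots$. Choose a computable
enumeration $(\gamma_n)_{n\ge d}$ of all systems in which $\gamma_n$
mentions only $y_0,\dots,y_n$.

\begin{definition}
  A tuple $\vec c\in A^d$ \emph{solves} $\gamma_n$ if there are
  $y_0,\dots,y_n\in A$ that satisfy the equations of $\gamma_n$, with
  $y_0=1$ and $y_h=c_h$ for $1\le h\le d$.
\end{definition}

\begin{lemma}\label{lem:systems}
  Given polynomials $f_1,\dots,f_m\in\Z[\vec x,\vec z]$, one can compute
  $n$ such that, in every ring, $\vec c$ solves $\gamma_n$ iff the
  $f_i(\vec c,\vec z)$ have a common zero $\vec z$.
\end{lemma}
\begin{proof}
  The equation $y_0o+o=o$ says that $o=0$. Then $y_0u+v=w$ and
  $uv+o=w$ express sums and products. Move negative terms to the other
  side of each equation $f_i=0$, and introduce a variable for every
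  subterm.
\end{proof}

The following theorem is the source of all our definability results.

\begin{theorem}\label{thm:main}
  Let $\Gamma$ be an arithmetical set of numbers $n\ge d$. There is a
  formula $\Phi_\Gamma(x_1,\dots,x_d)$ such that, for every base ring
  and every flat basis:
  \begin{enumerate}[label=(\roman*)]
  \item if $\vec c\in A^d$ solves $\gamma_n$ for some $n\in\Gamma$, then
    $A\forces\Phi_\Gamma(\vec c)$;
  \item if a multiplicative subsheaf $S\subseteq U^d$ contains all
    tuples that solve some $\gamma_n$ with $n\in\Gamma$, then
    $\den{\Phi_\Gamma}\subseteq S$.
  \end{enumerate}
\end{theorem}

We first write down the formula. It has auxiliary variables
$s,t,q,F,G$, whose intended values, for a solution $y_0,\dots,y_n$ of
$\gamma_n$, are
\begin{equation}\label{eq:intended}
  q=s^n,\qquad F=\sum_{i=0}^ny_is^it^{n-i},\qquad G=\sum_{i=0}^ns^it^{n-i}.
\end{equation}
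For $i\le n$ let $K_i$ be the ideal $(s^{i+1},t^{n-i+1})$. It contains
all monomials of degree $n$ except $s^it^{n-i}$. So for the intended
values
\begin{equation}\label{eq:beta}
  G\equiv s^it^{n-i}\quad\text{and}\quad F\equiv y_iG\pmod{K_i}.
\end{equation}

Let $I$ be a decidable set of tuples $(n,i_1,\dots,i_r)$ with all
$i_h\le n$, and put
\[
  I^+=\{(n,i_1,n-i_1,\dots,i_r,n-i_r)\mid(n,i_1,\dots,i_r)\in I\}.
\]
With further variables $a_1,b_1,\dots,a_r,b_r$ define
\[
  H_I\;:=\;\bigwedge_{h=1}^r\bigl(\code(s,a_h)\land\code(t,b_h)\bigr)
  \land\rho_{I^+}(s,q;\,s,a_1;\,t,b_1;\dots;s,a_r;\,t,b_r).
\]
We abbreviate $a=qa_1\cdots a_r$ and $b=b_1\cdots b_r$. Thus $ab$ is the
product that occurs in Definition~\ref{def:represent} for $\rho_{I^+}$.

The first ingredient of $\Phi_\Gamma$ says that $F$ has a coefficient at
each position. With $r=1$ and $I_*=\{(n,i)\mid i\le n\}$, let
\[
  \Coef\;:=\;\forall a_1b_1.\ H_{I_*}\to
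  abF\in(abG,\ ab\,sa_1,\ ab\,tb_1).
\]
The second says that the coefficients at the positions listed in $I$
satisfy an equation $g=0$, where $g\in\Z[u_1,\dots,u_r,\vec x]$:
\begin{multline*}
  \Eq_{I,g}\;:=\;\forall a_1b_1u_1\dots a_rb_ru_r.\
  H_I\land\bigwedge_{h=1}^rF-u_hG\in(sa_h,tb_h)\\
  \to g(\vec u,\vec x)\,ab\in(sa,tb).
\end{multline*}
Let $E$ be the set of $(n,i,j,k,l)$ such that $y_iy_j+y_k=y_l$ belongs
to $\gamma_n$. For $0\le h\le d$ let $I_h=\{(n,h)\mid n\ge h\}$, and
read $x_0$ as $1$. Finally put
\begin{align*}
  \Psi&\;:=\;\rho_\Gamma(s,q)\land\Coef\land\Eq_{E,\;u_1u_2+u_3-u_4}
    \land\bigwedge_{h=0}^d\Eq_{I_h,\;u_1-x_h},\\
  \Phi_\Gamma&\;:=\;\forall s\,t\ \exists q\,F\,G.\
    \pow(s,q)\land\bigl(\nil(s)\land\nil(t)\to\Psi\bigr).
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
  Let $y_0,\dots,y_n\in A$ show that $\vec c$ solves $\gamma_n$, where
  $n\in\Gamma$. Define $q,F,G\in A[s,t]$ by \eqref{eq:intended}. Then
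  $\pow(s,q)$ is forced. It remains to show that $\Psi$ is forced in
  every extension in which $s$ and $t$ are nilpotent. There $(s,q)$ is
  a code of $n$, so $\rho_\Gamma(s,q)$ is forced.

  Each of the other conjuncts is a universally quantified implication
  with a local conclusion. Consider a further extension, with values
  for the quantified variables, that forces the premise. By
  Lemma~\ref{lem:same}(ii) we may localize and assume that $(s,a_h)$ is
  a code of some $i_h$ and $(t,b_h)$ a code of some $i'_h$, for all
  $h$. If $ab=0$, the conclusion is trivial. Otherwise the conjunct
  $\rho_{I^+}$ of the premise gives $(n,i_1,\dots,i_r)\in I$ and
  $i'_h=n-i_h$. In particular $(sa_h,tb_h)=K_{i_h}$.

  For $\Coef$, \eqref{eq:beta} now gives $F\in(G,sa_1,tb_1)$, and we
  multiply by $ab$. For $\Eq_{I,g}$, the premise and \eqref{eq:beta}
  give $(u_h-y_{i_h})\,a_hb_h\in(sa_h,tb_h)$. Multiplying by the
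  remaining factors of $ab$, we get
  \[
    (u_h-y_{i_h})\,ab\in(sa,tb)\qquad(1\le h\le r).
  \]
  For each of the pairs $I,g$ used in $\Psi$ we have
  $g(y_{i_1},\dots,y_{i_r},\vec c)=0$. So $g(\vec u,\vec c)$ lies in the
  ideal generated by the elements $u_h-y_{i_h}$, and the conclusion
  follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
  Suppose $A\forces\Phi_\Gamma(\vec c)$. Take a cover of $A[s,t]$ that
  witnesses $\exists q\,F\,G$. As $C$ ranges over its members, the
  quotients $C/(s,t)$ form a cover of $A$, by base change. Since $S$ is
  a subsheaf, it suffices to show that $\vec c\in S(C/(s,t))$ for each
  member $C$.

  By flatness $s$ is a nonzerodivisor in $C$. For each prime $\fP$ of
  $C$ containing $s$ and $t$, Lemma~\ref{lem:pow} gives $n$ with
  $qC_\fP=s^nC_\fP$. This $n$ is unique, because $s$ is a nonzerodivisor
  and a nonunit in $C_\fP$. The equality of ideals persists on a
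  neighbourhood of $\fP$. So $n$ is a locally constant function on
  $\Spec C/(s,t)$, and it takes finitely many values. Choose $N\ge1$
  greater than five times each of them. The ring $C/(s^N,t^N)$ has the
  same spectrum as $C/(s,t)$. Hence it is a finite product of nonzero
  rings $C_n$, indexed by these values, with $(q)=(s^n)$ in $C_n$. Then
  $C/(s,t)=\prod_nC_n/(s,t)$. As $S$ is multiplicative, it is enough to
  prove that, for each factor, $n\in\Gamma$ and $\vec c$ solves
  $\gamma_n$ in $C_n/(s,t)$.

  The condition $C_n$ forces $\Psi$, and it is flat over
  $A[s,t]/(s^N,t^N)$. For $v\in C_n$ and $\alpha,\beta<N$ we therefore
  have
  \begin{align}
    vs^\alpha t^\beta\in(s^{\alpha+1},t^{\beta+1})
      &\implies v\in(s,t),\label{eq:colon1}\\
    vs^\alpha t^\beta=0
      &\implies v\in(s^{N-\alpha},t^{N-\beta}).\label{eq:colon2}
  \end{align}
  Indeed, both hold in $A[s,t]/(s^N,t^N)$, which is free over $A$ on the
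  monomials, and the quotient of an ideal by an element commutes with
  flat base change.

  The ideal $(s,t)$ of $C_n$ is nilpotent, hence proper. So $s^n\ne0$
  by \eqref{eq:colon1}, that is, $q\neq0$. Since $\rho_\Gamma(s,q)$ is
  forced, $n\in\Gamma$.

  If $(n,i_1,\dots,i_r)\in I$, then $C_n$ forces $H_I$ for the values
  $a_h=s^{i_h}$ and $b_h=t^{n-i_h}$. We apply this first to $\Coef$,
  with $i_1=i\le n$. Here $ab$ generates $(s^{n+i}t^{n-i})$. So there
  are $y_i\in C_n$ and $\kappa\in K_i$ such that $F-y_iG-\kappa$ is
  annihilated by $s^{n+i}t^{n-i}$. As $N>3n$, the ideal
  $(s^{N-n-i},t^{N-n+i})$ is contained in $K_i$. Thus \eqref{eq:colon2}
  gives
  \[
    F-y_iG\in K_i\qquad(0\le i\le n).
  \]

  Now let $\Eq_{I,g}$ be one of the conjuncts of $\Psi$, and let
  $(n,i_1,\dots,i_r)\in I$. With $a_h,b_h$ as above and $u_h=y_{i_h}$,
  the premise is forced. Since $r\le4$, we have $(a)=(s^\alpha)$ and
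  $b=t^\beta$ with $\alpha,\beta\le5n<N$. The conclusion and
  \eqref{eq:colon1} give $g(y_{i_1},\dots,y_{i_r},\vec c)\in(s,t)$. So
  modulo $(s,t)$ the elements $y_0,\dots,y_n$ satisfy the equations of
  $\gamma_n$, together with $y_0=1$ and $y_h=c_h$ for $1\le h\le d$.
\end{proof}

\subsection{The definable subsheaves}

Call a formula \emph{positive} if it contains neither $\to$ nor
$\forall$.

\begin{corollary}\label{cor:disjunction}
  Let $\Delta$ be an arithmetical set of positive formulas in
  $x_1,\dots,x_d$. There is a first-order formula that is equivalent in
  $U$ to the infinite disjunction $\bigvee\Delta$, for every base ring
  and every flat basis containing the Zariski covers.
\end{corollary}
\begin{proof}
  A positive formula is effectively equivalent to a finite disjunction
  of existentially quantified conjunctions of equations. So
  Lemma~\ref{lem:systems} turns $\Delta$ into an arithmetical set
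  $\Gamma$. The disjunction defines the least subsheaf containing all
  tuples that solve some $\gamma_n$ with $n\in\Gamma$. This subsheaf is
  multiplicative, so it equals $\den{\Phi_\Gamma}$ by
  Theorem~\ref{thm:main}.
\end{proof}

\begin{theorem}\label{thm:local}
  Let $\Lambda=\Z$ and let the basis be arithmetical. A multiplicative
  subsheaf of $U^d$ is definable iff it is arithmetical. In particular,
  in the Zariski, \'etale and fppf toposes the definable subsheaves of
  $U^d$ are exactly the arithmetical ones.
\end{theorem}
\begin{proof}
  Definable subsheaves are arithmetical by Lemma~\ref{lem:upper}.
  Conversely, let $S$ be multiplicative and arithmetical. Let $\Gamma$
  be the set of $n\ge d$ such that every tuple solving $\gamma_n$, in
  any condition, lies in $S$. This set is arithmetical, and
  $\den{\Phi_\Gamma}\subseteq S$ by Theorem~\ref{thm:main}(ii).

  Let $\vec c\in S(A)$. Write $A=\Z[\vec z]/(\vec f\,)$ and
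  $c_h=g_h(\vec z)$. By Lemma~\ref{lem:systems} there is $n$ such that
  the tuples solving $\gamma_n$ are those $\vec x$ for which
  $\vec f(\vec z)=0$, $\vec x=\vec g(\vec z)$ has a solution. In a
  condition $B$ these are the images of $\vec c$ under homomorphisms
  $A\to B$, and they lie in $S(B)$. So $n\in\Gamma$, and
  $A\forces\Phi_\Gamma(\vec c)$ by Theorem~\ref{thm:main}(i).
\end{proof}

For the trivial basis, subsheaves are just subfunctors, and not all of
them are multiplicative. The normal form in the next proof has a
well-known propositional counterpart in inquisitive logic~\cite{CR}.

\begin{theorem}\label{thm:generic}
  Let $U$ be the generic commutative ring. A subfunctor of $U^d$ is
  definable iff it is a finite, possibly empty, union of arithmetical
  multiplicative subfunctors.
\end{theorem}
\begin{proof}
  For the trivial basis, $\lor$ and $\exists$ are evaluated in the
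  condition itself, and $\bot$ is never forced. So the unions in
  question are definable by Theorem~\ref{thm:local}.

  Call a formula \emph{simple} if it contains neither $\lor$ nor $\bot$.
  We show by induction that simple formulas define multiplicative
  subfunctors. Atoms, $\land$ and $\exists$ are immediate. For
  $\forall$, use Lemma~\ref{lem:basic}(i) and
  $(\prod_iA_i)[x]=\prod_iA_i[x]$. Suppose that each $A_i$ forces
  $\phi\to\psi$. An extension of $\prod_iA_i$ has the form $\prod_iB_i$
  with $B_i$ an extension of $A_i$. If it forces $\phi$, then so does
  each $B_i$. Then each $B_i$ forces $\psi$, and so does the product.

  By Lemma~\ref{lem:upper} it remains to show that every formula is
  equivalent in $U$ to a finite disjunction of simple formulas. This
  follows by induction from the laws of intuitionistic logic and two
  further equivalences:
  \[
    \forall x.\bigvee_j\psi_j\ \leftrightarrow\ \bigvee_j\forall x.\,\psi_j,
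    \qquad
    \Bigl(\phi\to\bigvee_j\psi_j\Bigr)\ \leftrightarrow\ \bigvee_j(\phi\to\psi_j)
    \quad(\phi\text{ simple}).
  \]
  The first holds by Lemma~\ref{lem:basic}(i). For the nontrivial
  direction of the second, suppose that $A$ forces none of the
  $\phi\to\psi_j$. Choose extensions $B_j$ that force $\phi$ but not
  $\psi_j$. Then $\prod_jB_j$ is an extension of $A$ that forces $\phi$.
  It forces no $\psi_j$, because it maps to $B_j$.
\end{proof}

\section{Incompleteness and redundancy}\label{sec:incompleteness}

Let $\Th(\N)$ be the set of sentences true in $(\N,+,\cdot)$.

\begin{theorem}\label{thm:complexity}
  For every nonzero base ring and every flat basis, $\Th(\N)$ is
  many-one reducible to $\Th(U)$. If $\Lambda=\Z$ and the basis is
  arithmetical, the two sets are computably isomorphic.
\end{theorem}
\begin{proof}
  Apply Theorem~\ref{thm:represent} with $k=0$. From an arithmetical
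  sentence $\sigma$ we compute a sentence that $\Lambda$ forces iff
  $\sigma$ is true or $1=0$ in $\Lambda$. This is the reduction. Under
  the additional hypotheses, Lemma~\ref{lem:upper}(i) gives a reduction
  in the other direction. Both reductions can be made injective by
  padding with true conjuncts, and Myhill's isomorphism theorem
  \cite[Section~7.4]{Rogers} applies.
\end{proof}

\begin{corollary}\label{cor:axioms}
  The theory $\Th(U)$ has no recursively enumerable, or even
  arithmetical, set of first-order axioms. For the four bases of
  Example~\ref{exa:bases} over $\Z$, it cannot be axiomatized by
  sentences in which $\to$ and $\forall$ are nested to a bounded depth.
\end{corollary}
\begin{proof}
  The consequences of an arithmetical set of sentences form an
  arithmetical set, while $\Th(\N)$ is not arithmetical, by Tarski's
  theorem. For the second claim use Lemma~\ref{lem:upper}(ii).
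\end{proof}

In particular, an effective formal system that is sound for a Zariski
topos, however rich its language, fails to prove some true first-order
sentence about the ring $U$ alone. Nor can the infinitary
characterization in \cite{BlNull} be replaced by an effective one.

\begin{remark}
  The upper bound does not depend on rings. For a recursively enumerable
  coherent theory, the syntactic site recalled in
  \cite[Section~4.1]{BBC} has recursively enumerable sets of objects,
  morphisms and basic covers. The induction of Lemma~\ref{lem:upper}
  then reduces the theory of its generic model to $\Th(\N)$. So the
  generic local ring is as complicated as the generic model of such a
  theory can be.
\end{remark}

We return to redundant sentences. Let $U$ be the generic commutative
ring. The sentence $\forall x.\,x=0\lor\lnot x=0$ is redundant, because
classical logic is conservative for geometric implications. But only the
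zero ring forces it, so together with $\Th(U)$ it proves $1=0$. The
next theorem gives a false sentence that has no such side effect.

\begin{theorem}\label{thm:maximal}
  Let $U$ be the generic commutative ring. There is a sentence $\alpha$
  such that:
  \begin{enumerate}[label=(\roman*)]
  \item $\alpha$ is not true in $U$;
  \item $\sigma\to\alpha$ is true in $U$ for every sentence $\sigma$
    that is not true in $U$;
  \item every geometric implication that is intuitionistically derivable
    from $\Th(U)$ and $\alpha$ is derivable from the ring axioms.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Consider the property of a condition $A$ that there is no homomorphism
  $A\to\Z$. It passes to extensions, and it is arithmetical. It is also
  multiplicative, since a homomorphism from a finite product to $\Z$
  factors through one of the projections. By Theorem~\ref{thm:local}
  with $d=0$, it is defined by a sentence $\alpha$.

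  The ring $\Z$ does not force $\alpha$, which is (i). If $\Z$ does not
  force $\sigma$, then no condition that forces $\sigma$ maps to $\Z$,
  which is (ii).

  For (iii), every geometric implication is equivalent to a conjunction
  of sentences
  \[
    \sigma\;=\;\forall\vec x.\ \phi\to\bigvee_{i\in I}\exists\vec y_i.\,\phi_i,
  \]
  where $\phi$ and the $\phi_i$ are finite conjunctions of equations.
  Suppose first that $I$ is finite. Then $A\forces\sigma$ iff some
  $\phi_i$ has a solution in the quotient of $A[\vec x]$ by the
  equations $\phi$. This is a recursively enumerable property of $A$.
  For $A=\Z$, a solution yields a derivation of $\sigma$ from the ring
  axioms.

  Now assume that $\sigma$ is derivable from $\Th(U)$ and $\alpha$ but
  not from the ring axioms. Then $\alpha\to\sigma$ is true in $U$ by
  soundness, while $\sigma$ is not true. By (ii), $\sigma$ and $\alpha$
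  are forced by the same conditions. Taking $A=\Z[\vec z]/(f)$, we find
  that the set of polynomials $f$ without an integer zero is recursively
  enumerable. So is its complement, and this contradicts the
  unsolvability of Hilbert's tenth problem \cite{Mat}.

  Finally let $I$ be infinite, and suppose that the ring axioms do not
  prove $\sigma$. Then they prove none of the sentences obtained by
  restricting $I$ to a finite subset. By the finite case, neither do
  $\Th(U)$ and $\alpha$. Completeness and compactness for Kripke models
  give a Kripke model of $\Th(U)$ and $\alpha$ with a node and a tuple
  at which $\phi$ holds and every $\exists\vec y_i.\,\phi_i$ fails.
  Kripke models are also sound for the infinitary rules, so $\sigma$ is
  not derivable from $\Th(U)$ and $\alpha$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
  By Corollary~\ref{cor:disjunction}, one first-order formula defines
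  $\bigvee_{n\in\Z}x=n$ in the Zariski, \'etale and fppf toposes over
  every base ring. The same holds with $\Z$ replaced by the set of
  primes, or by the set of indices of total recursive functions. So the
  integers are definable in the generic strictly henselian
  $\mathbb{C}$-algebra, although they are not classically definable in
  the field $\mathbb{C}$.
\end{example}

\begin{example}
  The integers are not definable in the generic commutative ring.
  Otherwise, by Theorem~\ref{thm:generic}, the subfunctor of integer
  multiples of $1$ would be a finite union of multiplicative
  subfunctors. One of these would contain two different elements $m,n$
  of $U(\Z)$. It would then contain $(m,n)\in U(\Z\times\Z)$, which is
  not an integer multiple of $1$. Hence multiplicativity cannot be
  dropped from Theorem~\ref{thm:local}.
\end{example}

\begin{example}
  The properties of being a sum of squares, a root of unity, or integral
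  over $\Z$ define arithmetical subfunctors of the generic commutative
  ring. They are multiplicative: in a product one can pad sums with
  zeros, multiply exponents, and multiply monic polynomials,
  respectively. So each of them is expressed by a single first-order
  formula, with no bound on the number of squares, on the order, or on
  the degree.
\end{example}

\section{Concluding remarks and open problems}

For generic rings, Wraith's problem now has an answer in two senses. We
know exactly which properties first-order formulas express, and we know
the exact complexity of the set of true sentences. Our results do not
describe the definable properties of the generic model of an arbitrary
coherent theory.

The proofs use commutative algebra in an essential way, above all in
Lemma~\ref{lem:pow}. Which algebraic theories have a generic model with
a decidable first-order theory? Is there a finitely generated variety
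for which that theory is undecidable but simpler than true arithmetic?

The proof of Theorem~\ref{thm:maximal} rests on the undecidability of
polynomial equations over $\Z$, the initial ring. We have not determined
whether the theories of the generic local ring and of the generic
strictly henselian ring are maximal among the redundant sets of
sentences.

\begin{thebibliography}{99}

\bibitem{AKNS} M.~Aschenbrenner, A.~Kh\'elif, E.~Naziazeno and
  T.~Scanlon. The logical complexity of finitely generated commutative
  rings. \emph{Int. Math. Res. Not.} (2020), 112--166.

\bibitem{BBC} M.~Bezem, U.~Buchholtz and T.~Coquand. Syntactic forcing
  models for coherent logic. arXiv:1712.07743, 2017.

\bibitem{BlThesis} I.~Blechschmidt. \emph{Using the internal language of
  toposes in algebraic geometry}. PhD thesis, Universit\"at Augsburg,
  2017. arXiv:2111.03685.

\bibitem{BlNull} I.~Blechschmidt. A general Nullstellensatz for
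  generalised spaces. Talk at Category Theory 2019, Edinburgh, and
  unpublished note.

\bibitem{CCH} F.~Cherubini, T.~Coquand and M.~Hutzler. A foundation for
  synthetic algebraic geometry. \emph{Math. Structures Comput. Sci.} 34
  (2024). arXiv:2307.00073.

\bibitem{CR} I.~Ciardelli and F.~Roelofsen. Inquisitive logic.
  \emph{J. Philos. Logic} 40 (2011), 55--94.

\bibitem{Delon} F.~Delon. Ind\'ecidabilit\'e de la th\'eorie des anneaux
  de s\'eries formelles \`a plusieurs ind\'etermin\'ees. \emph{Fund.
  Math.} 112 (1981), 215--229.

\bibitem{ES} M.~Erd\'elyi-Szab\'o. Undecidability of the real-algebraic
  structure of models of intuitionistic elementary analysis.
  \emph{J. Symbolic Logic} 65 (2000), 1014--1030.

\bibitem{Friedman} H.~Friedman. Classically and intuitionistically
  provably recursive functions. In \emph{Higher Set Theory}, Lecture
  Notes in Math. 669, Springer, 1978, 21--27.

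\bibitem{Gabbay} D.~M.~Gabbay. The undecidability of intuitionistic
  theories of algebraically closed fields and real closed fields.
  \emph{J. Symbolic Logic} 38 (1973), 86--92.

\bibitem{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie
  alg\'ebrique IV, parts 3 and 4. \emph{Publ. Math. IH\'ES} 28 (1966)
  and 32 (1967).

\bibitem{Hakim} M.~Hakim. \emph{Topos annel\'es et sch\'emas relatifs}.
  Springer, 1972.

\bibitem{Kock} A.~Kock. Universal projective geometry via topos theory.
  \emph{J. Pure Appl. Algebra} 9 (1976), 1--24.

\bibitem{MM} S.~Mac~Lane and I.~Moerdijk. \emph{Sheaves in Geometry and
  Logic}. Springer, 1994.

\bibitem{Mat} Yu.~V.~Matiyasevich. Enumerable sets are Diophantine.
  \emph{Soviet Math. Dokl.} 11 (1970), 354--358.

\bibitem{Robinson} R.~M.~Robinson. Undecidable rings. \emph{Trans. Amer.
  Math. Soc.} 70 (1951), 137--159.

\bibitem{Rogers} H.~Rogers. \emph{Theory of Recursive Functions and
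  Effective Computability}. McGraw-Hill, 1967.

\bibitem{SY} J.~Sterling and L.~Ye. A definability principle for
  coherent theories and computability structures in arithmetic.
  arXiv:2612.03871, 2026.

\bibitem{Woloszyn} W.~A.~Wo{\l}oszyn. Modal group theory: homomorphisms.
  arXiv:2605.15169, 2026.

\bibitem{Wraith79} G.~C.~Wraith. Generic Galois theory of local rings.
  In \emph{Applications of Sheaves}, Lecture Notes in Math. 753,
  Springer, 1979, 739--767.

\bibitem{Wraith80} G.~C.~Wraith. Intuitionistic algebra: some recent
  developments in topos theory. In \emph{Proceedings of the
  International Congress of Mathematicians (Helsinki, 1978)}, Acad. Sci.
  Fennica, 1980, 331--337.

\end{thebibliography}

\end{document}
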